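\documentclass[12pt]{article}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\title{\bf 5d Higgs Branches from M-theory on arbitrary isolated cDV threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Higgs branch data of M-theory on an arbitrary isolated compound Du Val threefold singularity, removing the assumption of quasi-homogeneity from the known classification. For every adjoint Higgs background we express the unbroken group and the charged spectrum in terms of a root subsystem and the vanishing orders of the roots. We construct backgrounds that maximize both the number of hypermultiplets and the symmetry. We prove that their spectra are exactly those of the deformations of the threefold with the largest number of nodes, so that they do not depend on the chosen ADE fibration. Three new discrete gauge groups occur: $\Z_4$, $\Z_6$ and $\Z_2\times\Z_4$. The maximal Higgs branch need not be unique. For instance, $x^2+y^3+y(z^3+w^3)+w^5=0$ has exactly two, $\HH^{13}/\Z_4$ and $\HH\times\HH^{12}/\Z_2^2$.
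\end{abstract}

\tableofcontents

\section{Introduction}

M-theory on a Calabi-Yau threefold singularity $X$ defines a five-dimensional theory with eight supercharges, and a basic task of geometric engineering is to read its moduli space from $X$. The Coulomb branch is absent when $X$ is terminal. Gorenstein terminal points are the same as isolated compound Du Val (cDV) singularities \cite{Reid}, that is, one-parameter smoothings of an ADE surface singularity. They are also the only singularities left after a maximal crepant partial resolution of a Gorenstein canonical threefold. Those that arise in this way, or in a compact model, have no reason to admit a $\C^*$-action.

The 5d theory of a cDV point can be studied through the 7d gauge theory of the ADE fiber. One gives the complex adjoint scalar a vev $\Phi(w)$ that depends on the smoothing parameter $w$ \cite{CDSV1,DS,CDSV2}. The fluctuations localized at $w=0$ are the hypermultiplets, and the stabilizer of $\Phi$ gives the flavor group and a discrete gauge group $\Gamma$. De Marco, Sangiovanni and Valandro \cite{DSV} used this method to classify the Higgs branches of the \emph{quasi-homogeneous} cDV singularities. They found $\Phi$ by a scaling argument and counted its modes case by case.

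In this paper we solve the problem for \emph{all} isolated cDV singularities. The input is the Weyl group element $\sigma$ that permutes the eigenvalues of $\Phi$ around $w=0$, and the order $\nu_\alpha$ to which each root $\alpha$ vanishes on them. Let $Q$ be the root lattice, $\ell$ the dimension of the fixed space of $\sigma$, and $\mu_X$ the Milnor number. We prove the following.
\begin{itemize}
\item The possible unbroken groups are $\Hom(Q/Q',\C^*)$, where $Q'$ is the lattice of a root subsystem whose Weyl group contains $\sigma$. The number of modes of charge $q\neq0$ in $Q/Q'$ is the sum of the $\nu_\alpha$ over the roots in the class $q$.
\item No background has more than $\delta_X=(\mu_X+\ell)/2$ hypers. The largest unbroken groups come from the shortest factorizations of $\sigma$ into reflections. For each of them, an explicit formula gives a background with $\delta_X$ hypers. We call such backgrounds \emph{maximal}.
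\item The largest number of nodes on a deformation of $X$ is also $\delta_X$. The maximal spectra are exactly the collections of homology classes of the exceptional curves of these nodal threefolds.
\item The link $L$ of $X$ has $H_2(L,\Z)=Q/(1-\sigma)Q^*$, and the group $\Gamma$ of a maximal background is a maximal isotropic subgroup of its torsion.
\end{itemize}
One consequence has no counterpart in the tables of \cite{DSV}. There, the ambiguity in $\Phi$ is removed by asking for the most modes and the largest symmetry. In general these two requirements still leave several non-isomorphic Higgs branches, which can even have non-isomorphic gauge groups.

Parts of this picture were known. The Higgs field method has been applied to simple flops of all lengths \cite{CDSV2}, and it underlies the recent works \cite{WYY,CMV}. For quasi-homogeneous $X$, the dimension $(\mu_X+\ell)/2$ and the relation to 4d one-form symmetries were predicted from type IIB in \cite{CSW} and checked in \cite{DS,DSV}. Milnor numbers also count localized matter in F-theory \cite{GW}. When $X$ has a small resolution, deforming it to nodes is a standard way to compute Gopakumar-Vafa invariants \cite{BKL,NW}, and partial resolutions of $cA_n$ points are treated in \cite{Zhang}. The relation between torsion exceptional curves and discrete charges is developed in \cite{Sch,KKSS}. The homology of the link was computed in \cite{IK} for $cA_n$ points, and in part for $cD_n$ points with $n>4$.

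Some of our tools come from affine Springer theory. The pair $(\sigma,\nu)$ is the root valuation datum of \cite{GKM}. Our expression \eqref{delta} for $\delta_X$ is the dimension formula of \cite{KL,Bez}, and the lattice $\Lambda$ below is the Lie algebra of the N\'eron model used in \cite{Ngo}. We prove directly what we need about them. Our only physical input is the dictionary of \cite{DSV}, recalled in Section~\ref{dictionary}.

In Section~\ref{geometry} we introduce the monodromy data. Section~\ref{data} analyzes an arbitrary Higgs field, and Section~\ref{vev} constructs the maximal ones. In Section~\ref{nodes} we recover their spectra from the threefold alone. Section~\ref{branches} spells out the answer by Dynkin type, Section~\ref{tbranes} deals with T-branes, and Section~\ref{concl} concludes. Appendix~\ref{appA} constructs the nodal deformations, and Appendix~\ref{appB} computes the monodromy of a $cE_7$ example.

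\section{cDV threefolds and their monodromy}\label{geometry}

\subsection{Eigenvalues and orders of the roots}\label{orders}

Let $\G$ be an ADE algebra of rank $r$, with Cartan subalgebra $\ft$, Weyl group $\W$, roots $R$, root lattice $Q$ and weight lattice $Q^*$. We identify $\ft$ with its dual by the invariant form with $(\alpha,\alpha)=2$, and write $\OO=\C\{w\}$.

We use the following facts on the versal deformation of the ADE surface \cite{Slodowy,KM}. Its base is $\ft/\W$, with coordinates $\mu_i$ of degree $i$. Its discriminant is $\Delta=\prod_{\alpha\in R}\alpha$. A smooth fiber $S$ is homotopic to a wedge of two-spheres, with $H_2(S)=Q$ and monodromy group $\W$. Over a point of a single root hyperplane the fiber has one $A_1$ point, whose vanishing cycle is that root.

An isolated cDV germ $X=\{F(x,y,z,w)=0\}$ is the pull-back of this family along a curve
\begin{equation}
a(w)=(\mu_i(w)),\qquad a(0)=0,\qquad \Delta(a(w))\not\equiv0 .
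\end{equation}
We put no other condition on $a$. Choose a lift $t(w)$ of $a(w)$ to $\ft$. It is a Puiseux series, and it defines an element $\sigma\in\W$ and positive rational numbers $\nu_\alpha$:
\begin{equation}
t(e^{2\pi i}w)=\sigma\,t(w),\qquad \nu_\alpha=\ord_w\alpha(t(w)).
\end{equation}
For a set of roots $A$ we write $\nu(A)=\sum_{\alpha\in A}\nu_\alpha$. We put
\begin{equation}\label{delta}
k=\operatorname{rank}(1-\sigma),\qquad \ell=r-k,\qquad d=\nu(R),\qquad \delta_X=\frac{d-k}{2}.
\end{equation}
The order of the discriminant is the length of the critical scheme of the fibration, which is given by the L\^e-Greuel formula \cite{Looijenga}:
\begin{equation}\label{milnor}
d=\ord_w\Delta(a(w))=\dim\frac{\C\{x,y,z,w\}}{(F,F_x,F_y,F_z)}=\mu_X+r .
\end{equation}
Hence $\delta_X=(\mu_X+\ell)/2$.

These data can be read on a small circle $|w|=\epsilon$. If $A$ is $\sigma$-invariant, then $\prod_{\alpha\in A}\alpha(t(w))$ is single-valued and has winding number $\nu(A)$. Neither $\sigma$ nor these winding numbers change under a small perturbation of $a$. In a family of germs with constant $d$, no zero of $\Delta$ leaves the origin. Taking for $A$ the orbits of $\sigma$, we see that $(\sigma,\nu)$ is constant, up to $\W$, in any connected family of this kind.

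We will also need the $\OO$-module $\Lambda$ of all bounded $\ft$-valued Puiseux series with monodromy $\sigma$. It contains $t(w)$. If $v_j$ is an eigenbasis with $\sigma v_j=e^{2\pi i\rho_j}v_j$ and $0\le\rho_j<1$, then
\begin{equation}\label{Lambda}
\Lambda=\bigoplus_{j=1}^r\OO\,w^{\rho_j}v_j,\qquad \sum_j\rho_j=\frac k2 .
\end{equation}
The sum rule holds because the $k$ eigenvalues different from $1$ either equal $-1$ or come in conjugate pairs. Thus the Gram determinant of $\Lambda$ vanishes to order $k$.

\subsection{Admissible root subsystems}\label{subsystems}

By a subsystem we mean a set $R'=R\cap Q'$, where $Q'\subset Q$ is a sublattice generated by roots. We call it \emph{admissible} if $\sigma\in\W(R')$. In that case $\sigma$ acts trivially on $Q/Q'$. We call it \emph{minimal} if it is admissible and contains no smaller admissible subsystem.

Carter showed that an element $\sigma$ of a Weyl group is a product of $k=\operatorname{rank}(1-\sigma)$ reflections and of no fewer \cite[Lemma 2]{Carter}. Consider any such shortest factorization, and its lattice:
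\begin{equation}\label{factor}
\sigma=s_{\beta_1}\cdots s_{\beta_k},\qquad Q'=\Z\beta_1+\dots+\Z\beta_k .
\end{equation}
The span of the $\beta_i$ contains $V=(1-\sigma)\ft$, so they form a basis of $V$. Let $\omega_j\in V$ be the dual basis. Then $(1-\sigma)\omega_j=s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j$, which is $\beta_j$ plus an integer combination of the earlier $\beta_i$. Therefore
\begin{equation}\label{dual}
Q'=(1-\sigma)Q'^*,\qquad [Q'^*:Q']=\det(1-\sigma)|_V .
\end{equation}
All the lattices \eqref{factor} thus span $V$ and have the same determinant, so none of them properly contains another. Every admissible lattice contains one of them, by Carter's lemma applied to $\W(R')$. We conclude that \emph{the minimal subsystems are exactly those given by \eqref{factor}, and their lattices all have the same index in $Q\cap V$.}

\section{Data from an arbitrary Higgs field}\label{data}

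\subsection{The 5d dictionary}\label{dictionary}

Let $G$ be the complex adjoint group of $\G$, and $T$ its maximal torus. A Higgs field for $X$ is an element $\Phi\in\G\otimes\OO$ whose Casimirs are $a(w)$. Following \cite{DSV}, the 5d modes and the unbroken group are
\begin{equation}
Z(\Phi)=\Tors\frac{\G\otimes\OO}{[\Phi,\G\otimes\OO]},\qquad
\Stab(\Phi)=\{U\in G:\ \Ad_U\Phi(w)=\Phi(w)\ \text{for all }w\}.
\end{equation}
Two modes of opposite charge make one hyper. The identity component of $\Stab(\Phi)$ is the complexified flavor group. Its finite part $\Gamma$ is gauged, and the Higgs branch is $Z(\Phi)/\Gamma$. By the \emph{spectrum} we mean the character group of $\Stab(\Phi)$ together with the number $N_q$ of modes of each charge $q$.\footnote{If both factors are non-trivial, writing $\Stab(\Phi)$ as a product involves a choice. The spectrum does not depend on it. Our examples of inequivalent Higgs branches have $\ell=0$, so no choice arises there.}

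\subsection{The unbroken group}\label{group}

Fix a small $w_0\ne0$. After a constant gauge transformation we have $\Phi(w_0)=t(w_0)$. This element is regular, so $\Stab(\Phi)\subset T$. Let $R'$ be the subsystem of roots that are trivial on $\Stab(\Phi)$. Then $\Phi$ takes values in
\begin{equation}
\M=\ft\oplus\bigoplus_{\alpha\in R'}\C e_\alpha .
\end{equation}
Conversely, an element of $T$ on which $R'$ is trivial fixes $\M$, and hence $\Phi$. Since $T=\Hom(Q,\C^*)$, we find
\begin{equation}\label{stab}
\Stab(\Phi)=\Hom(Q/Q',\C^*).
\end{equation}

We now show that $R'$ is admissible. Let $G_\M\subset G$ be the connected group with algebra $\M$. The Casimirs of $\Phi$ in $\M$ and the image of $t(w)$ are two lifts of $a(w)$ to $\ft/\W(R')$. They agree at $w_0$, and this cover of $\ft/\W$ is unramified away from $\Delta=0$, so they agree everywhere. On the universal cover of the punctured disc, the elements of $G_\M$ that conjugate $t(w)$ to $\Phi(w)$ therefore form a principal $T$-bundle, which is trivial. We can thus write
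\begin{equation}\label{diag}
\Phi(w)=\Ad_{h(w)}t(w),\qquad h(w)\in G_\M .
\end{equation}
As $\Phi$ is single-valued, $h(e^{2\pi i}w)^{-1}h(w)$ maps the regular element $t(w)$ to $\sigma t(w)$. It is then a representative of $\sigma$ inside $G_\M$, which proves that $\sigma\in\W(R')$.

\subsection{Counting the 5d modes}\label{count}

Decompose $\G=\bigoplus_q\G_q$ according to the charge $q\in Q/Q'$, so that $\G_0=\M$. Each summand is preserved by $\ad\Phi$ and by $h$. We use repeatedly that an injective endomorphism of a free $\OO$-module has a cokernel whose dimension is the order of its determinant.

For $q\neq0$, equation \eqref{diag} shows that the determinant of $\ad\Phi$ on $\G_q$ is $\prod_{\alpha\in R\cap q}\alpha(t(w))$. Hence
\begin{equation}\label{charged}
N_q=\nu(R\cap q)\qquad(q\ne0).
\end{equation}

For $q=0$, let $E=\M\otimes\OO$, let $D=\ad\Phi$ act on $E$, and let $K=\ker D$. Both $K$ and its orthogonal $K^\perp$ are direct summands of $E$. They intersect trivially, because $K$ is a Cartan subalgebra for $w\neq0$. Since $D$ is skew, $DE$ is a submodule of $K^\perp$ of full rank. The neutral modes are therefore $K^\perp/DE$. Consider the chain $DK^\perp\subset DE\subset K^\perp$. The determinant of $D$ on $K^\perp$ gives
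\begin{equation}
\dim K^\perp/DK^\perp=\nu(R').
\end{equation}
The invariant form identifies $E/K^\perp$ with $K^*$, so
\begin{equation}
DE/DK^\perp\cong E/(K\oplus K^\perp)\cong K^*/K .
\end{equation}
The dimension of this space is the order of the Gram determinant of $K$.

To compute it, take $\xi\in K$. Then $\Ad_h^{-1}\xi$ lies in $\ft$ and has monodromy $\sigma$. It is bounded, because it has the same eigenvalues as $\xi$. This embeds $K$ isometrically in $\Lambda$, with full rank. By \eqref{Lambda}, the Gram determinant of $K$ has order $k+2\dim\Lambda/K$. We obtain
\begin{equation}\label{neutral}
N_0=\nu(R')-k-2\dim\Lambda/K .
\end{equation}
Adding \eqref{charged} and \eqref{neutral} gives our first result.

\begin{result}\label{R1}
Every Higgs field for $X$ has unbroken group \eqref{stab} for some admissible $R'$, and its spectrum is given by \eqref{charged} and \eqref{neutral}. It localizes $\delta_X-\dim\Lambda/K\le\delta_X$ hypers.
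\end{result}

\section{The maximal Higgs vevs from the monodromy}\label{vev}

We call $\Phi$ \emph{maximal} if it has $\delta_X$ hypers and its subsystem $R'$ is minimal. By Section~\ref{subsystems}, the second condition means that the flavor group has the largest possible rank $\ell$ and that, given this, $|\Gamma|$ is as large as possible. We now show that both conditions can be met at once, for every minimal $R'$. The idea is the change of gauge that untwists a loop algebra \cite{Kac}.

Choose a representative $n$ of $\sigma$ in the compact form of the semisimple part of $G_\M$. Every element of this compact group is conjugate to the exponential of a point of the fundamental alcove. So there are an element $g$ of the same group and a real $\theta\in V$ with
\begin{equation}
g\,n\,g^{-1}=e^{2\pi i\theta},\qquad |\alpha(\theta)|\le1\quad\text{for all }\alpha\in R'.
\end{equation}
Put $h(w)=w^{-\theta}g$ and define
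\begin{equation}\label{Phi}
\Phi(w)=\Ad_{w^{-\theta}g}\,t(w).
\end{equation}

We claim that $\xi=\Ad_hv$ is holomorphic for every $v\in\Lambda$. It is single-valued, because $h(e^{2\pi i}w)=h(w)n^{-1}$ and $n$ acts on $\ft$ as $\sigma$. The value $v(0)$ is fixed by $\sigma$, hence orthogonal to $V$. Since $R'\subset V$, it is central in $\M$. Thus
\begin{equation}
\xi=v(0)+\Ad_{w^{-\theta}}\Ad_g\big(v(w)-v(0)\big).
\end{equation}
The bracket tends to zero with $w$. The operator $\Ad_{w^{-\theta}}$ fixes $\ft$ and multiplies $e_\alpha$, for $\alpha\in R'$, by a number of modulus at most $1/|w|$. Therefore $w\,\xi\to0$, and the singularity of $\xi$ is removable.

Taking $v=t$ shows that \eqref{Phi} is a Higgs field for $X$. Taking all $v$ shows that $K=\Lambda$. Finally, $\Phi$ lies in $\M$, so the admissible subsystem attached to it in Section~\ref{group} is contained in $R'$. By minimality it equals $R'$.

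\begin{result}\label{R2}
For each shortest factorization \eqref{factor} of $\sigma$, formula \eqref{Phi} gives a maximal Higgs field. It has $(\mu_X+\ell)/2$ hypers, flavor group $U(1)^\ell$, discrete gauge group $\Gamma$ dual to $(Q\cap V)/Q'$, and
\begin{equation}\label{spectrum}
N_q=\sum_{\alpha\in R\cap q}\nu_\alpha\quad(q\ne0),\qquad N_0=\sum_{\alpha\in R'}\nu_\alpha-k .
\end{equation}
Every maximal Higgs field has one of these spectra.
\end{result}

As an example, take $\G=A_1$ and $t=w^{j+1/2}\,\mathrm{diag}(1,-1)$. Then $\alpha(\theta)=1/2$, and $g$ can be chosen to map $\mathrm{diag}(1,-1)$ to $e_\alpha+e_{-\alpha}$. We get $\Phi=w^j(e_\alpha+w\,e_{-\alpha})$, with $j$ neutral hypers, as found in \cite{CDSV1}.

\section{The same data from the threefold alone}\label{nodes}

A given germ is an ADE family in many ways. For example, $x^2+y^3+z^4+w^3=0$ is an $E_6$ family over $w$ and a $D_4$ family over $z$. The algebra, $\sigma$ and $\nu$ all depend on this choice. We now give a description of the maximal spectra that does not.

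\subsection{From nodes to charges}\label{nodes1}

Let $X'$ be a nearby fiber in a deformation of $X$, taken in a good representative \cite{Looijenga}. Suppose that its only singularities are $n$ nodes. Let $\widehat X'$ be an analytic small resolution, not necessarily K\"ahler, with exceptional curves $C_1,\dots,C_n$.

We may add to the coordinate $w$ a small generic polynomial, whose coefficients we treat as further deformation parameters. Each singular fiber of $w$ on $X'$ then has a single singular point, of type $A_1$. By versality of the ADE family, $X'$ is given by a curve $a'(w)$ close to $a(w)$ on $|w|\le\epsilon$. Call its eigenvalues $t'(w)$. Near a singular point of a fiber, $X'$ has the form $x^2+y^2+z^2=(w-w_j)^e$, where $e$ is the order of $\Delta(a')$ at $w_j$. There are two cases.
\begin{itemize}
\item If $e=1$, then $X'$ is smooth there. The monodromy is the reflection in the vanishing cycle $\beta_j$.
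\item If $e=2$, then $X'$ has a node. There is no monodromy, and one pair of roots $\pm\alpha_j$ vanishes on $t'$, to first order. The small resolution resolves the fiber, and $[C_j]=\pm\alpha_j$.
\end{itemize}
Let $b$ be the number of points of the first kind. Counting zeros of $\Delta$ gives $d=b+2n$. The monodromy on the boundary circle is still $\sigma$, which is thus a product of $b$ reflections. Hence $b\ge k$, that is,
\begin{equation}
n\le\delta_X .
\end{equation}

Suppose that $n=\delta_X$. Then the $\beta_j$ give a shortest factorization \eqref{factor}, and hence a minimal $R'$. The map from $\widehat X'$ to the disc is a Lefschetz fibration with $k$ critical points. So $\widehat X'$ is homotopic to $S$ with three-cells attached along the independent classes $\beta_j$, and
\begin{equation}\label{homology}
H_2(\widehat X',\Z)=Q/Q',\qquad H_3(\widehat X',\Z)=0 .
\end{equation}
For $q\ne0$, the function $\prod_{\alpha\in R\cap q}\alpha(t'(w))$ is invariant under all the monodromies, so it is holomorphic on the disc. It does not vanish at the points with $e=1$, because $\beta_j\in R'$. At a node it has one zero for each of $\alpha_j$, $-\alpha_j$ that lies in $q$. Its total number of zeros is its winding number on the boundary, which is $\nu(R\cap q)$. Thus $q$ occurs exactly $N_q$ times among the $2\delta_X$ classes $\pm[C_j]$, with $N_q$ as in \eqref{spectrum}. The totals agree, so this also holds for $q=0$.

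Conversely, in Appendix~\ref{appA} we construct such a deformation for any given shortest factorization of $\sigma$. Together these facts prove the following.

\begin{result}\label{R3}
The largest number of nodes on a nodal deformation of $X$ is $\delta_X$. The maximal spectra are exactly the groups $H_2(\widehat X',\Z)$, with the charges $\pm[C_j]$, of the deformations $X'$ with $\delta_X$ nodes. In particular, the set of maximal spectra depends only on the analytic germ $X$.
\end{result}

In physical terms, the hypers of a maximal background correspond one by one, with their charges, to M2-branes wrapped on the curves $C_j$.

\subsection{The link and the discrete gauge group}\label{link}

The argument of $w$ gives the link $L$ an open book decomposition with page $S$. Cutting along a page gives $H_i(L,S)\cong H_{i-1}(S,\partial S)$. The exact sequence of the pair becomes
\begin{equation}
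Q^*=H_2(S,\partial S)\xrightarrow{\ \rm var\ }H_2(S)=Q\longrightarrow H_2(L)\longrightarrow H_1(S,\partial S)=0 .
\end{equation}
The variation map equals $\sigma-1$ on the finite-index sublattice $Q\subset Q^*$, and hence on all of $Q^*$. This determines $H_2(L)$. Its torsion is $Q_V/(1-\sigma)Q^*$, where $Q_V=Q\cap V$.

Since $Q_V$ is primitive in $Q$, orthogonal projection maps $Q^*$ onto $Q_V^*$. So $(1-\sigma)Q^*=(1-\sigma)Q_V^*$. For a minimal $R'$, equation \eqref{dual} then gives
\begin{equation}
Q'/(1-\sigma)Q^*\cong Q'^*/Q_V^*\cong\Gamma .
\end{equation}
The quotient of $\Tors H_2(L)$ by this subgroup is $Q_V/Q'$, the dual group $\widehat\Gamma$.

By \eqref{homology}, this copy of $\Gamma$ is the kernel of $H_2(L)\to H_2(\widehat X')$. Let $\gamma_1,\gamma_2$ be disjoint cycles in it, bounding chains $B_1,B_2$ in $\widehat X'$, and let $p\gamma_1=\partial B$ in $L$. The cycle $pB_1-B$ is trivial because $H_3(\widehat X')=0$. Intersecting it with $B_2$ shows that $p$ divides $B\cdot\gamma_2$. So the linking pairing vanishes on $\Gamma$.

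\begin{result}\label{R4}
The link of any isolated cDV point has $H_2(L,\Z)=Q/(1-\sigma)Q^*$, of rank $\ell$. For every maximal Higgs field there is an exact sequence
\begin{equation}
0\longrightarrow\Gamma\longrightarrow\Tors H_2(L,\Z)\longrightarrow\widehat\Gamma\longrightarrow0,
\end{equation}
in which $\Gamma$ is maximal isotropic for the linking pairing.
\end{result}

In type IIB on $X$, the group $\Tors H_2(L)$ is the defect group, and a one-form symmetry is selected by a maximal isotropic subgroup \cite{CSW,DGH}. Result~\ref{R4} thus explains the match with $\Gamma$ observed in \cite{DS,DSV}.

\section{5d Higgs Branches from isolated cDV singularities}\label{branches}

\subsection{The quasi-homogeneous singularities revisited}

In \cite{DSV} the only non-zero deformation parameter is $\mu_M=w^N$. Then $t(w)=w^{N/M}t_0$ with $t_0$ regular, and \eqref{spectrum} reduces to counting roots:
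\begin{equation}\label{qh}
N_q=\frac NM\,|R\cap q|\quad(q\ne0),\qquad N_0=\frac NM\,|R'|-k .
\end{equation}
For example, $(A_{N-1},E_8)$ with $N=6n$ and $5\nmid n$ has $N/M=n/5$ and $R'=A_4^2$. There are $40$ roots in $R'$ and $50$ in each non-zero class of $\Z_5$. This gives $10n$ hypers of charge $\pm1$, $10n$ of charge $\pm2$ and $4(n-1)$ neutral ones, as in \cite{DSV}.

Formula \eqref{qh} corrects the charge assignments in a few entries of the arXiv version of \cite{DSV} that we used. The totals are unchanged.
\begin{itemize}
\item For $(A_{6n-1},D_7)$ with $n$ odd, each of the three non-zero torsion classes has $16$ roots and carries $4n$ hypers. There are $3(n-1)$ neutral hypers.
\item For $(A_{2n-1},D_7)$ with $n$ prime to $6$, the $12$ roots of charge one give $2n$ hypers. There are $5n-3$ neutral hypers.
\item For $(A_{6n-1},E_6)$ and $E_6^{(8)}[4n]$ with $n$ odd, the hypers without flavor charge split into $4n$ that are $\Z_2$-odd and $2(n-1)$ that are even.
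\item For $E_8^{(24)}[3n]$ with $n$ odd, the $128$ roots outside $D_8$ give $8n$ odd hypers. There are $7n-4$ even ones.
\end{itemize}

\subsection{Singularities of $A$ type}

For plane curve germs we write $p\cdot p'$ for the intersection number and $\delta(p)$ for the delta invariant. If $p=\prod_a(z-z_a(w))$ is reduced, with degree $n$ and $b$ branches, the classical formulae are
\begin{equation}\label{plane}
p\cdot p'=\sum_{a,c}\ord(z_a-z'_c),\qquad \sum_{a\ne c}\ord(z_a-z_c)=2\delta(p)+n-b .
\end{equation}

An $A_r$ family is $x^2+y^2+p(z,w)=0$, and $\sigma$ has one cycle for each branch $p_j$ of $p$. The only minimal subsystem has one block of type $A$ for each cycle, and $\Gamma$ is trivial. By \eqref{spectrum} and \eqref{plane}, there are $p_i\cdot p_j$ bifundamental hypers for each pair of branches, and $\sum_j\delta(p_j)$ neutral hypers. This is the expected spectrum of intersecting D6-branes; compare \cite{DS,Zhang}.

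\subsection{Singularities of $D$ type}

An arbitrary $D_r$ family is
\begin{equation}\label{Dfam}
x^2+zy^2+2Py-\frac{f(z,w)-P^2}{z}=0,\qquad f=\prod_{a=1}^r(z+t_a^2),\qquad P=\prod_{a=1}^r t_a .
\end{equation}
The roots are $\pm\mathsf e_a\pm\mathsf e_b$, and $\sigma$ is a signed permutation with one cycle for each branch $f_j$ of $f$. Call a branch even or odd according to the parity of $\ord f_j(0,w)$. Going once around its cycle multiplies $t_a$ by $+1$ or $-1$ respectively. The number of odd branches is even, say $2\kappa$. If $z$ itself is a branch, its parity is defined by this condition. The number of even branches is $\ell$.

For an even branch, we choose the signs of the $t_a$ so that $\sigma$ permutes them. We then put $p_j(\xi,w)=\prod_a(\xi-t_a)$, with $a$ running over that branch.

A subsystem of $D_r$ is a sum of $A$-blocks and $D$-blocks on disjoint sets of coordinates, where we allow $A_0$, $D_2$ and $D_3$. If it is admissible, each block is a union of cycles. An $A$-block contains no odd cycle, and a $D$-block contains an even number of them. A minimal subsystem therefore has one $A$-block for each even branch and one $D$-block for each pair of odd branches. So \emph{the minimal subsystems correspond to the $(2\kappa-1)!!$ pairings of the odd branches.}

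For a pair $B=\{i,j\}$, put $f_B=f_if_j$. Let $\varepsilon_j$ and $\varepsilon_B$ be the classes of $\mathsf e_a$ modulo $Q'$ in the two kinds of block, so that $2\varepsilon_B=0$. The charge group is the subgroup of $\Z^\ell\oplus\Z_2^\kappa$ with even coordinate sum. Inserting \eqref{plane} in \eqref{spectrum} gives Table~\ref{tabD}, together with
\begin{equation}
\delta_X=\delta(f)-\kappa,\qquad \Gamma=\Z_2^{\max(\kappa-1,0)},\qquad H_2(L)\cong\Z^\ell\oplus\Gamma\oplus\Gamma .
\end{equation}
For the last formula, note that the torsion has order $|\Gamma|^2$ by Result~\ref{R4}, and that it is a subquotient of $\Tors\big(\Z^r/(1-\sigma)\Z^r\big)=\Z_2^{2\kappa}$. This removes the assumptions of Newton non-degeneracy and weighted homogeneity made in \cite{IK}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Charge, up to sign & Number of hypers\\
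\hline
$\varepsilon_B+\varepsilon_{B'}$ & $f_B\cdot f_{B'}$\\
$\varepsilon_j+\varepsilon_B$ & $f_j\cdot f_B$\\
$\varepsilon_i\mp\varepsilon_j$ & $p_i(\xi,w)\cdot p_j(\pm\xi,w)$\\
$2\varepsilon_j$ & $\delta(f_j)-\delta(p_j)$\\
$0$ & $\sum_j\delta(p_j)+\sum_B(\delta(f_B)-1)$\\
\hline
\end{tabular}
\caption{Maximal spectra of an arbitrary $D_r$ family. Here $i\ne j$ label even branches and $B\ne B'$ label the chosen pairs of odd branches.}\label{tabD}
\end{table}

\subsubsection*{Explicit example: two Higgs branches for a $D_4$ family}

Take $t=w^{1/2}(1,\,1+w^n,\,2,\,3)$ with $n\ge1$. This is the threefold \eqref{Dfam} with
\begin{equation}
f=(z+w)\big(z+w(1+w^n)^2\big)(z+4w)(z+9w),\qquad P=6w^2(1+w^n).
\end{equation}
All four branches are odd, so $\ell=0$ and $\Gamma=\Z_2$. We have $f_1\cdot f_2=n+1$, and the other intersection numbers are $1$. The Higgs branches are
\begin{equation}
\{12\}\{34\}:\ \ \HH^n\times\HH^4/\Z_2,\qquad\qquad \{13\}\{24\},\ \{14\}\{23\}:\ \ \HH^{n+4}/\Z_2 .
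\end{equation}
They are not isomorphic, since only the second has an isolated singularity.

\subsection{Singularities of $E_6,E_7,E_8$ type}

Here Result~\ref{R2} gives the spectra once $t(w)$ is expanded. Let us determine which gauge groups can occur.

A minimal $R'$ has maximal rank in the Levi subsystem $R\cap V$, whose root lattice is $Q\cap V$. A component of type $A$ has no proper subsystem of maximal rank, and a Levi subsystem has at most one other component. Type $D$ was treated above. The proper subsystems of maximal rank in type $E$ were classified by Dynkin \cite{Dynkin}. They are listed in Table~\ref{tabE}, and each is unique up to $\W$.

The order of $\Gamma$ follows from the determinants of the two lattices. The group is cyclic when $R'$ is obtained by deleting one node of the extended diagram. In the remaining cases $\widehat\Gamma\subset Q'^*/Q'$ is elementary abelian, except for $A_3^2A_1^2$. There it has order $8$, is killed by $4$, and maps onto the $\Z_4$ of $D_5A_3$.

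\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\Gamma$ & in $E_6$ & in $E_7$ & in $E_8$\\
\hline
$\Z_2$ & $A_5A_1$ & $A_7,\ D_6A_1$ & $D_8,\ E_7A_1$\\
$\Z_2^2$ & & $D_4A_1^3$ & $D_4^2,\ D_6A_1^2$\\
$\Z_2^3$ & & $A_1^7$ & $D_4A_1^4$\\
$\Z_2^4$ & & & $A_1^8$\\
$\Z_3$ & $A_2^3$ & $A_5A_2$ & $A_8,\ E_6A_2$\\
$\Z_3^2$ & & & $A_2^4$\\
$\Z_5$ & & & $A_4^2$\\
\hline
$\Z_4$ & & $A_3^2A_1$ & $A_7A_1,\ D_5A_3$\\
$\Z_6$ & & & $A_5A_2A_1$\\
$\Z_2\times\Z_4$ & & & $A_3^2A_1^2$\\
\hline
\end{tabular}
\caption{Subsystems of maximal rank and their discrete gauge groups. The last three groups do not appear in \cite{DSV}.}\label{tabE}
\end{table}

Every entry is realized by a maximal Higgs field. Given $R'$, let $\sigma$ be the product of its simple reflections, and choose $t\in w\Lambda$ on which no root vanishes identically. The Casimirs of $t$ define an isolated cDV point for which $R'$ is minimal.

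\begin{result}\label{R5}
The discrete gauge groups of maximal Higgs fields for isolated cDV singularities are exactly $\Z_2^j$ with $j\ge0$, $\Z_3$, $\Z_3^2$, $\Z_4$, $\Z_5$, $\Z_6$ and $\Z_2\times\Z_4$.
\end{result}

\subsubsection*{Explicit example: two gauge groups for a $cE_7$ point}

Consider
\begin{equation}\label{E7}
x^2+y^3+y(z^3+w^3)+w^5=0 .
\end{equation}
We write the roots of $E_7\supset D_6A_1$ as $\pm\mathsf e_a\pm\mathsf e_b$ with $a<b\le6$, as $\pm\sqrt2\,\mathsf e_7$, and as the $64$ spinor roots $\frac12\sum_{a\le6}\pm\mathsf e_a\pm\mathsf e_7/\sqrt2$, with an even number of minus signs among the first six. In Appendix~\ref{appB} we show that \eqref{E7} has the same $(\sigma,\nu)$ as
\begin{equation}\label{model}
t(w)=w^{1/4}(1,i,2,2i,0,0,0)+w^{1/2}(0,0,0,0,1,2,1).
\end{equation}
Thus $\sigma$ reverses $\mathsf e_7$ and has four odd cycles in $D_6$, of lengths $2,2,1,1$. The six roots $\pm\mathsf e_5\pm\mathsf e_6$ and $\pm\sqrt2\,\mathsf e_7$ are the ones with $\sigma\alpha=-\alpha$, and they have $\nu_\alpha=1/2$. We call them special. The other $120$ roots have $\nu_\alpha=1/4$. Hence $d=33$, $\ell=0$ and $\delta_X=13$.

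Since $\det(1-\sigma)=32$ and $Q$ has determinant $2$, a minimal lattice has index $4$ in $Q$. By Table~\ref{tabE}, it is of type $D_4A_1^3$ or $A_3^2A_1$. Both occur, by pairing the cycles as $(2,2)(1,1)$ or as $(2,1)(2,1)$. The sizes of the charge classes can be read from these two models.
\begin{description}
\item[For $R'=D_4A_1^3$,] the group is $\Z_2^2$, and each non-zero class has $32$ roots. As $\sigma$ has no fixed vector, it reverses the roots of $A_1^3$, so these are the special roots. We find $N_q=8$ for $q\neq0$, and $N_0=24/4+6/2-7=2$.
\item[For $R'=A_3^2A_1$,] the group is $\Z_4$. The classes $\pm1$ have $32$ roots each, and the class $2$ has $36$. On each $A_3$ the element $\sigma$ is a four-cycle, which reverses no root. So only two special roots lie in $R'$. The other four have charge $q=\sigma q=-q$, that is, $q=2$. We find $N_{\pm1}=8$, $N_2=32/4+4/2=10$ and $N_0=24/4+2/2-7=0$.
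\end{description}
The singularity \eqref{E7} therefore has exactly two maximal Higgs branches:
\begin{equation}
\HH\times\HH^{12}/\Z_2^2\qquad\text{and}\qquad\HH^{13}/\Z_4 .
\end{equation}
In the first, there are four hypers for each non-trivial character and one neutral hyper. In the second, eight hypers have charge $\pm1$ and five have charge $2$. The two varieties are distinguished by the fundamental groups of their smooth loci.

\section{T-branes}\label{tbranes}

We refer to the non-maximal backgrounds as T-branes \cite{CCHV,DSV}. Result~\ref{R1} says that they differ from the maximal ones in only two ways. The subsystem $R'$ may be larger, which breaks part of the symmetry. The lattice $K$ may be smaller than $\Lambda$, which removes neutral hypers. Once the unbroken group is fixed, the charged spectrum is fixed too.

Every admissible $R'$ does occur. The image of $t(w)$ in $\ft/\W(R')$ is single-valued and bounded, hence holomorphic. Let $\Phi$ be its image under the Kostant section of $\M$, which consists of regular elements of $\M$ \cite{Kostant}. Then $\ad\Phi$ has constant rank on $\M$, so $N_0=0$. The stabilizer of $\Phi$ lies in the centralizer of $\Phi(w_0)$, which is a maximal torus of $G_\M$. It also fixes the principal nilpotent element $\Phi(0)$ of $\M$, and a semisimple element of $G_\M$ that does so is central. Hence $\Stab(\Phi)=\Hom(Q/Q',\C^*)$.

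\begin{result}\label{R6}
The unbroken groups and charged spectra of all Higgs fields for $X$ are given by \eqref{stab} and \eqref{charged}, with $R'$ running over all admissible subsystems.
\end{result}

We have not determined which intermediate numbers of neutral hypers are realized for a given $R'$.

\section{Conclusions}\label{concl}

Within the Higgs field description, we have obtained the maximal spectra of M-theory on every Gorenstein terminal threefold point. They are given by the single formula \eqref{spectrum} and realized by the backgrounds \eqref{Phi}. They coincide with the M2-brane spectra of the deformations with the most nodes, which shows that they do not depend on the ADE fibration used to compute them.

The threefold fixes the dimension of the maximal Higgs branch, the flavor rank and the order of the discrete gauge group. It does not fix the group itself or its action on the hypers. These depend on a further discrete choice, the lattice of a shortest factorization of $\sigma$, which can also be seen as a maximal isotropic subgroup in the torsion of the link. How a compact Calabi-Yau containing the singular point constrains this choice is a question that our local analysis leaves open.

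\appendix

\section{Construction of the nodal deformations}\label{appA}

Fix a factorization \eqref{factor}, and let $m$ be the order of $\sigma$. We will deform $t(w)$ so that its branch point splits into $k$ simple ones, with monodromies $s_{\beta_i}$.

\paragraph{A basis with prescribed monodromy.} Choose distinct points $u_1,\dots,u_k$ in a plane $\C_u$. By the Riemann existence theorem there is a Galois cover $Y\to\C_u$, with $Y$ a smooth affine curve, that has monodromy $s_{\beta_i}$ around $u_i$ and $\sigma$ along a large circle. The equivariant regular maps $Y\to\ft$ form a free $\C[u]$-module of rank $r$. Let $\psi_1,\dots,\psi_r$ be a basis.

Away from the $u_i$, the values of the $\psi_j$ are a basis of $\ft$. Near $u_i$, the module is generated by $\beta_i^\perp$ and $(u-u_i)^{1/2}\beta_i$. Therefore
\begin{equation}\label{det}
\det(\psi_1,\dots,\psi_r)=c\prod_{i=1}^k(u-u_i)^{1/2},\qquad c\neq0 .
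\end{equation}
At infinity we have $\psi_j=u^{\rho_j}\big(v_j+O(u^{-1/m})\big)$, where $v_j\ne0$, $m\rho_j\in\Z$ and $\sigma v_j=e^{2\pi i\rho_j}v_j$. The maximum principle gives $\rho_j\ge0$.

Choose the basis so that $\sum_j\rho_j$ is as small as possible. Then the $v_j$ are independent. Otherwise there would be a relation $\sum_jc_jv_j=0$ among vectors whose exponents are congruent modulo $\Z$. If $\rho_{j_0}$ is the largest exponent involved, replacing $\psi_{j_0}$ by $\sum_jc_ju^{\rho_{j_0}-\rho_j}\psi_j$ would lower the sum.

Now \eqref{det} gives $\sum_j\rho_j=k/2$. By \eqref{Lambda}, the fractional parts of the $\rho_j$ already add up to $k/2$. Hence $0\le\rho_j<1$, and the $w^{\rho_j}v_j$ are a basis of $\Lambda$. This is the step that requires the factorization to be shortest.

\paragraph{The deformation.} We can therefore write $t(w)=\sum_j\phi_j(w)\,w^{\rho_j}v_j$ with $\phi_j\in\OO$. Set
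\begin{equation}
t_{s,\lambda}(w)=\sum_{j=1}^r\big(\phi_j(w)+\lambda_j\big)\,s^{m\rho_j}\,\psi_j(w/s^m).
\end{equation}
A Casimir of $t_{s,\lambda}$ is a polynomial in the $\phi_j+\lambda_j$. Each coefficient has the form $s^{m\rho}\pi(w/s^m)$, where $\rho$ is a sum of exponents $\rho_j$. The function $\pi$ is an invariant multilinear expression in the $\psi_j$, so it is a polynomial of degree at most $\rho$. The Casimirs are thus holomorphic in $(w,s,\lambda)$, and they reduce to $a(w)$ at $s=\lambda=0$. They define a deformation of $X$.

\paragraph{Its singularities.} Fix a small $s>0$. Away from the points $w_i=s^mu_i$, the map $\lambda\mapsto t_{s,\lambda}(w)$ is an affine isomorphism onto $\ft$. By Sard's theorem, for generic small $\lambda$ the curve meets the root hyperplanes there transversally and one at a time. Each crossing is a double zero of $\Delta$, and gives a node.

Near $w_i$ we have
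\begin{equation}
t_{s,\lambda}=\tau+c\,(w-w_i)^{1/2}\beta_i+O(w-w_i),\qquad \tau\in\beta_i^\perp .
\end{equation}
The map $\lambda\mapsto(\tau,c)$ is again an affine isomorphism, because the $\psi_j$ are a local basis. For generic $\lambda$, we have $c\ne0$ and $\tau$ lies on no other root hyperplane. So $\Delta$ has a simple zero at $w_i$.

The deformed threefold is thus of the form studied in Section~\ref{nodes1}, with $b=k$ and vanishing cycles $\beta_i$. It has $\delta_X$ nodes and realizes the given lattice $Q'$.

\section{Monodromy of the $cE_7$ example}\label{appB}

The versal $E_7$ family is
\begin{equation}
x^2+y^3+yz^3+\mu_2y^2z+\mu_6y^2+\mu_8yz+\mu_{10}z^2+\mu_{12}y+\mu_{14}z+\mu_{18}=0 .
\end{equation}
Let $\mathcal A$ be the vector space of curves with $\ord\mu_i\ge i/4$. It contains the Casimirs of \eqref{model}. It also contains \eqref{E7}, for which $\mu_{12}=w^3$ and $\mu_{18}=w^5$.

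We first show that $d\ge33$ on $\mathcal A$. The functions $\tilde\mu_i=w^{-i/4}\mu_i(w)$ are holomorphic in $\zeta=w^{1/2}$, and $\Delta(\mu)=w^{126/4}\Delta(\tilde\mu)$. At $\zeta=0$ only $\tilde\mu_8$ and $\tilde\mu_{12}$ survive. The corresponding surface is $x^2+y^3+y\,c(z)=0$, with $c$ a monic cubic. Its singular scheme contains $\{x=y=c(z)=0\}$, which has length three. The order of the discriminant is the length of the critical scheme, so $\ord_\zeta\Delta(\tilde\mu)\ge3$. Hence $d\ge126/4+3/2=33$.

For \eqref{model}, every root with a non-zero component on the first four coordinates is non-zero on $(1,i,2,2i,0,0,0)$. The remaining six roots are non-zero on the second vector. So $d=120/4+6/2=33$.

For \eqref{E7}, the Jacobian ideal is
\begin{equation}
\big(x,\ 3y^2+z^3+w^3,\ yz^2,\ w^2(3y+5w^2)\big).
\end{equation}
Its colength is additive over the factors of the last two generators. The pairs $(y,w^2)$, $(y,3y+5w^2)$, $(z^2,w^2)$ and $(z^2,3y+5w^2)$ contribute $6$, $6$, $8$ and $6$. So $\mu_X=26$, and $d=33$ by \eqref{milnor}.

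On the complex line in $\mathcal A$ through these two curves, the coefficient of $w^{33}$ in $\Delta$ is a polynomial that vanishes at neither of them. They therefore lie in a connected family with $d=33$. By Section~\ref{orders}, they have the same $(\sigma,\nu)$.

\begin{thebibliography}{99}

\bibitem{Reid} M. Reid, \emph{Minimal models of canonical 3-folds}, Adv. Stud. Pure Math. 1 (1983) 131.

\bibitem{CDSV1} A. Collinucci, M. De Marco, A. Sangiovanni and R. Valandro, \emph{Higgs branches of 5d rank-zero theories from geometry}, JHEP 10 (2021) 018, arXiv:2105.12177.

\bibitem{DS} M. De Marco and A. Sangiovanni, \emph{Higgs Branches of rank-0 5d theories from M-theory on $(A_j,A_l)$ and $(A_k,D_n)$ singularities}, JHEP 03 (2022) 099, arXiv:2111.05875.

\bibitem{CDSV2} A. Collinucci, M. De Marco, A. Sangiovanni and R. Valandro, \emph{Flops of any length, Gopakumar-Vafa invariants and 5d Higgs branches}, JHEP 08 (2022) 292, arXiv:2204.10366.

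\bibitem{DSV} M. De Marco, A. Sangiovanni and R. Valandro, \emph{5d Higgs branches from M-theory on quasi-homogeneous cDV threefold singularities}, JHEP 10 (2022) 124, arXiv:2205.01125.

\bibitem{WYY} Y.-N. Wang, W. Yan and P. Yang, \emph{Higgs Branch and VOA of 4d $\mathcal N=2$ SCFTs from IIB}, arXiv:2603.01742.

\bibitem{CMV} A. Collinucci, M. Moleti and R. Valandro, \emph{D2-brane probes of non-toric cDV threefolds via monopole superpotentials}, arXiv:2604.09428.

\bibitem{CSW} C. Closset, S. Sch\"afer-Nameki and Y.-N. Wang, \emph{Coulomb and Higgs branches from canonical singularities: Part 0}, arXiv:2007.15600.

\bibitem{GW} A. Grassi and T. Weigand, \emph{On topological invariants of algebraic threefolds with ($\mathbb Q$-factorial) singularities}, arXiv:1804.02424.

\bibitem{BKL} J. Bryan, S. Katz and N. C. Leung, \emph{Multiple covers and the integrality conjecture for rational curves in Calabi-Yau threefolds}, J. Algebraic Geom. 10 (2001) 549.

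\bibitem{NW} N. Nabijou and M. Wemyss, \emph{GV and GW invariants via the enhanced movable cone}, arXiv:2109.13289.

\bibitem{Zhang} H. Zhang, \emph{Gopakumar-Vafa invariants associated to $cA_n$ singularities}, arXiv:2504.03139.

\bibitem{Sch} T. Schimannek, \emph{Modular curves, the Tate-Shafarevich group and Gopakumar-Vafa invariants with discrete charges}, arXiv:2108.09311.

\bibitem{KKSS} S. Katz, A. Klemm, T. Schimannek and E. Sharpe, \emph{Topological strings on non-commutative resolutions}, arXiv:2212.08655.

\bibitem{IK} M. Ishikawa and A. Katanaga, \emph{Topology of the links of cDV singularities of types $cA_n$ for $n>0$ and $cD_n$ for $n>4$}, arXiv:2607.10688.

\bibitem{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Codimensions of root valuation strata}, arXiv:math/0601197.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988) 129.

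\bibitem{Bez} R. Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. 3 (1996) 185.

\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010) 1.

\bibitem{Slodowy} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer (1980).

\bibitem{KM} S. Katz and D. R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992) 449.

\bibitem{Looijenga} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, Cambridge University Press (1984).

\bibitem{Carter} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972) 1.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press (1990), Chapter 8.

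\bibitem{DGH} M. Del Zotto, I. Garc\'ia Etxebarria and S. S. Hosseini, \emph{Higher form symmetries of Argyres-Douglas theories}, arXiv:2007.15603.

\bibitem{Dynkin} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952) 349.

\bibitem{CCHV} S. Cecotti, C. C\'ordova, J. J. Heckman and C. Vafa, \emph{T-branes and monodromy}, arXiv:1010.5780.

\bibitem{Kostant} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963) 327.

\end{thebibliography}

\end{document}
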